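\documentclass[11pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Rel}{Rel}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\bL{\mathbf L}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\tA{\widetilde A}

\begin{document}
\title{On The Multinorm Principle For Families Of Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

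\begin{abstract}
We give a closed formula for the obstruction to the multinorm principle for any finite family of separable extensions of a global field that has an abelian member. If all members are Galois, the obstruction is the direct product of the Tate--Shafarevich group of their intersection and an explicit group of Artin symbols. This decomposition persists when one member has a Galois group with abelian Sylow subgroups, and it can fail for every nonabelian $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a global field and $\bL=(L_0,\dots,L_n)$ is a family of finite extensions of $K$ inside a separable closure $K^s$. We write $J_L$ for the ideles of $L$, and $N$ for every norm map down to $K$. The \textit{multinorm principle} holds for $\bL$ when the finite group
\[
\Sha(\bL/K):=\frac{K^\times\cap N(J_{L_0})\cdots N(J_{L_n})}{N(L_0^\times)\cdots N(L_n^\times)}
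\]
is trivial. For $n=0$ this is the obstruction $\Sha(L_0/K)$ to the Hasse norm principle. Put $E=L_0\cap\dots\cap L_n$.

Building on \cite{PoR}, Pollio \cite{Po} proved that $\Sha(\bL/K)\simeq\Sha(E/K)$ for a pair of abelian extensions. This isomorphism can fail for three quadratic fields (see \cite{BLP}), and Demarche and Wei \cite{DW} showed that it can fail for two dihedral ones. Macedo \cite{Mac} extended it to larger families of abelian extensions under an additional hypothesis inspired by \cite{DW}. He also gave a general formula in terms of a representation group of the Galois group of a field containing all the $L_i$. In another direction, Bayer-Fluckiger, Lee and Parimala \cite{BLP} computed $\Sha(\bL/K)$ when $L_0$ is cyclic and the other fields are arbitrary, and Lee \cite{Lee} described its structure for families of cyclic fields. For general $L_0$, Liang, Oki and Yu \cite{LOY} expressed the dual of the cokernel of the natural map
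\[
f\colon \Sha(L_0/K)\to\Sha(\bL/K)
\]
through a group of Selmer type. They determined the image of $f$ in special cases, including that of Pollio's theorem.

Our main theorem covers the settings of both \cite{Po} and \cite{BLP}: there may be any number of fields, one of them is abelian, and nothing is assumed about the others. Fix an extension $\bar v$ to $K^s$ of each place $v$ of $K$. For $L_0/K$ Galois, put
\[
A=\Gal(L_0/K),\qquad A_i=\Gal(L_0/L_0\cap L_i)=\Gal(L_0L_i/L_i),
\]
and let $A^v\le A$ be the decomposition group of $\bar v$. Let $W_{v,i}$ be the set of places of $L_i$ above $v$, and let $W_v$ be the disjoint union of $W_{v,1},\dots,W_{v,n}$. For $w\in W_{v,i}$, choose $\tau_w\in\Gal(K^s/K)$ such that $\tau_w\bar v$ extends $w$, and let $g_w\in A$ be its restriction to $L_0$.

Now let $A$ be abelian, written additively. For $w\in W_{v,i}$, let $A^w\le A_i\cap A^v$ be the decomposition group of $w$ in $L_0L_i/L_i$. For $B,C\le A$, let $B\wedge C$ be the subgroup of the exterior square $A\wedge A$ generated by the elements $b\wedge c$. Set
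\[
V=\frac{A\wedge A}{\sum_i A_i\wedge A_i+\sum_v A^v\wedge A^v},
\]
\[
R=\Ker\Big(\bigoplus_{i=1}^nA_i\xrightarrow{\ \Sigma\ }A\Big),\qquad
R^v=\Ker\Big(\bigoplus_{w\in W_v}A^w\xrightarrow{\ \Sigma\ }A\Big).
\]
Let $\cE$ be the set $V\times R$ with the addition
\[
(\omega,a)+(\omega',a')=\Big(\omega+\omega'+\sum_{i<j}a_i\wedge a'_j,\ a+a'\Big),
\]
and define $\lambda_v\colon R^v\to\cE$ by
\[
\lambda_v\big((a_w)_w\big)=\Big(\sum_{w\in W_v}g_w\wedge a_w,\ \Big(\sum_{w\in W_{v,i}}a_w\Big)_{1\le i\le n}\Big).
\]

\begin{theorem}\label{main}
Let $L_0/K$ be a finite abelian extension, and let $L_1,\dots,L_n$ be arbitrary finite separable extensions of $K$. Then $\cE$ is an abelian group, the $\lambda_v$ are homomorphisms, and
\[
\Sha(\bL/K)\simeq\cE\Big/\sum_v\lambda_v(R^v).
\]
\end{theorem}

For cyclic $A$ we have $V=0$, and the right side is dual to the group of \cite{BLP}. In general the twist in the addition cannot be omitted (\S5, Example 3).

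When all the fields are Galois, Pollio's isomorphism survives as a direct factor, and less is needed of $L_0$. Let $M$ be the maximal abelian subextension of $L_0/K$, let $\rho\colon J_K\to\Gal(M/K)$ be the Artin map, and put
\[
\cR(\bL/K)=\Ker\Big(\bigoplus_{i=1}^n\Gal(M/M\cap L_i)\to\Gal(M/K)\Big).
\]
The same definition applies to the family $\bL_v$ of completions $L_{i,v}$ at $\bar v$, using the maximal abelian subextension of $L_{0,v}/K_v$. Restricting automorphisms to $M$, we define
\[
\cD(\bL/K)=\Coker\Big(\bigoplus_v\cR(\bL_v/K_v)\to\cR(\bL/K)\Big).
\]

\begin{theorem}\label{split}
Let $L_0,\dots,L_n$ be finite Galois extensions of $K$, and assume that the Sylow subgroups of $\Gal(L_0/K)$ are abelian. Then
\[
\Sha(\bL/K)\simeq\Sha(E/K)\times\cD(\bL/K).
\]
The isomorphism sends the class of $c=y_0\cdots y_n\in K^\times$, where $y_i\in N(J_{L_i})$, to the classes of $c$ and of $(\rho(y_1),\dots,\rho(y_n))$.
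\end{theorem}

For a pair, $\cR(\bL/K)=0$, so Theorem \ref{split} contains Pollio's theorem. For abelian fields the answer can be written symmetrically.

\begin{corollary}\label{abelian}
Let $L_0,\dots,L_n$ be finite abelian extensions of $K$ with compositum $L$. Put $G=\Gal(L/K)$ and $G_i=\Gal(L/L_i)$, and let $G^v\le G$ be the decomposition groups. For $H\le G$, let $\Rel(H)$ be the kernel of the sum map $\bigoplus_{i=0}^n(H\cap G_i)\to G$. Then
\[
\Sha(\bL/K)\simeq\Sha(E/K)\times\frac{\Rel(G)}{\sum_v\Rel(G^v)}.
\]
\end{corollary}

One would like to drop the assumption on Sylow subgroups in Theorem \ref{split}. The next result shows that no larger class of groups closed under taking subgroups will do, even for pairs. The dihedral group of order $8$ is the case treated in \cite{DW}.

\begin{theorem}\label{sharp}
For every nonabelian finite $p$-group $A$ there are a number field $K$ and Galois extensions $L_0,L_1$ of $K$, both with group $A$, such that $\Sha(L_0\cap L_1/K)$ is trivial and $\Sha(L_0,L_1/K)$ is not.
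\end{theorem}

Adapting the strategy and terminology of \cite{Po}, we call
\[
\Sha_1(\bL/K):=\mathrm{Im}(f)\qquad\text{and}\qquad\Sha_2(\bL/K):=\Coker(f)
\]
the \textit{first} and \textit{second obstructions}. In \S2 we present $\Sha(\bL/K)$ by means of a free group and compute the first obstruction in the setting of Theorem \ref{split}. In \S3 we compute the second by class field theory. The theorems are proved in \S4, where Theorem \ref{main} is deduced from a formula valid for every Galois extension $L_0/K$ (Proposition \ref{general}). Examples follow in \S5.

\section{The First Obstruction}

We write ${}^tx=txt^{-1}$, $[x,y]=xyx^{-1}y^{-1}$ and $H'=[H,H]$. Let $L/K$ be a finite Galois extension containing all the $L_i$. Put $G=\Gal(L/K)$ and $G_i=\Gal(L/L_i)$, and let $G^v$ be the decomposition group of $\bar v$. Choose a surjection $F\to G$ with $F$ free, and let $F_i$ and $F^v$ be the preimages of $G_i$ and $G^v$. For $w\in W_{v,i}$ with $0\le i\le n$, lift $\tau_w|_L$ to $t_w\in F$ and put $F^w=F^v\cap t_w^{-1}F_it_w$.

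Denote by $\{x\}_i$ the class of $x\in F_i$ in the $i$th summand of $\bigoplus_{i=0}^nF_i^{ab}$, and set
\[
\cC=\Ker\Big(\bigoplus_{i=0}^nF_i^{ab}\to F^{ab}\Big).
\]
Let $\cU^v\le\cC$ be the group of all finite sums
\begin{equation}\label{Uv}
\sum_k\{{}^{t_k}x_k\}_{i_k}\quad\text{with}\quad t_k\in F,\quad x_k\in F^v,\quad {}^{t_k}x_k\in F_{i_k},\quad\prod_kx_k\in(F^v)',
\end{equation}
and put $\cU=\sum_v\cU^v$. The following lemma is a version, for free presentations, of the descriptions due to Drakokhrust and Platonov \cite{DP,Dr} for one field and to Macedo \cite{Mac} for several.

\begin{lemma}\label{pres}
\begin{enumerate}
\item[(a)] There is an isomorphism $\Sha(\bL/K)\simeq\cC/\cU$. Under these isomorphisms for the families $(L_0)$, $\bL$ and $(E)$, the natural maps
\[
\Sha(L_0/K)\xrightarrow{\ f\ }\Sha(\bL/K)\xrightarrow{\ j\ }\Sha(E/K)
\]
are induced by the inclusions of the corresponding subgroups of $F$.
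\item[(b)] Every element of $\cU^v$ has an expression \eqref{Uv} with exactly one term $\{{}^{t_w}x_w\}_i$, $x_w\in F^w$, for each $0\le i\le n$ and each $w\in W_{v,i}$.
\item[(c)] If $x\in F_i$, $t\in F$ and ${}^tx\in F_k$, then $\{x\}_i\equiv\{{}^tx\}_k \pmod{\cU}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the kernel of the product of norms $\prod_i\mathrm R_{L_i/K}\mathbb G_m\to\mathbb G_m$. Its cocharacter lattice is the kernel $I$ of the augmentation $\bZ[X]\to\bZ$, where $X=\coprod_iG/G_i$. By Hilbert's Theorem 90, $\Sha(\bL/K)$ is the kernel of $H^1(G,I\otimes L^\times)\to H^1(G,I\otimes J_L)$. It is therefore the cokernel of $\hat H^0(G,I\otimes J_L)\to\hat H^0(G,I\otimes (J_L/L^\times))$. The Tate--Nakayama isomorphisms (\cite{Tate}, \cite[\S6.3]{PlR}) then give
\begin{equation}\label{TN}
\Sha(\bL/K)\simeq\Coker\Big(\bigoplus_vH_1(G^v,I)\xrightarrow{\ \mathrm{Cor}\ }H_1(G,I)\Big),
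\end{equation}
functorially in the lattice. The maps $f$ and $j$ come from the maps of $G$-sets $G/G_0\to X\to G/\Gal(L/E)$.

Let $S=\Ker(F\to G)$. The sequence $H_1(S,I)\to H_1(F,I)\to H_1(G,I)\to0$ is exact, and the same holds with $F^v,G^v$ in place of $F,G$. Since $S\le F^v$, we may replace $G,G^v$ by $F,F^v$ in \eqref{TN}. These groups are free, so their second homology vanishes. Hence
\[
H_1(H,I)=\Ker\big(H_1(H,\bZ[X])\to H^{ab}\big)\qquad\text{for } H=F \text{ and } H=F^v.
\]
By Shapiro's lemma, $H_1(H,\bZ[X])$ is the direct sum of the abelianized stabilizers of a set of representatives for the $H$-orbits on $X$. In particular $H_1(F,I)=\cC$. An element $x\in F^v$ fixing the point $t^{-1}F_i\in X$ defines a class in $H_1(F^v,\bZ[X])$. This class maps to $x$ in $(F^v)^{ab}$ and to $\{{}^tx\}_i$ in $H_1(F,\bZ[X])$. Thus the image of $H_1(F^v,I)$ is $\cU^v$, which proves (a). The points $t_w^{-1}F_i$ represent the $F^v$-orbits, which proves (b).

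For (c), Chebotarev's theorem lets us write $x={}^sy$ with $s\in F$ and $y\in F^v$ for some $v$. Then $\{x\}_i-\{{}^tx\}_k=\{{}^sy\}_i+\{{}^{ts}y^{-1}\}_k$ lies in $\cU^v$.
\end{proof}

We use two standard facts about Schur multipliers \cite{Kar}: for $Q\triangleleft F$ there is a natural isomorphism $H_2(F/Q,\bZ)\simeq(Q\cap F')/[F,Q]$ (Hopf's formula), and for abelian $P$ there is a natural isomorphism $H_2(P,\bZ)\simeq P\wedge P$.

\begin{lemma}\label{sylow}
Let $Q_0,\dots,Q_n$ be normal subgroups of a free group $F$, and let $Q=Q_0\cdots Q_n$. If $A=F/Q_0$ is finite with abelian Sylow subgroups, then
\begin{enumerate}
\item[(a)] $Q\cap F'=(Q_0\cap F')[F,Q]$;
\item[(b)] $Q_0\cap[F,Q]=\prod_{i=0}^n(Q_0\cap[F,Q_i])$;
\item[(c)] $B\cap A'=[A,B]$ for every $B\triangleleft A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $B\triangleleft A$, consider the natural map $\pi_B\colon H_2(A,\bZ)\to H_2(A/B,\bZ)$. Let $P$ be a Sylow $p$-subgroup of $A$, with normalizer $W$. As $P$ is abelian, a theorem of Swan \cite{Swan} says that restriction identifies the $p$-part of $H^2(A,\bQ/\bZ)$ with $H^2(P,\bQ/\bZ)^W$. Dually, the $p$-part of $H_2(A,\bZ)$ is the group of coinvariants $(P\wedge P)_W$.

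By the Frattini argument, $W$ maps onto the normalizer of $\bar P=P/(P\cap B)$ in $A/B$. So the $p$-part of $\pi_B$ is the map $(P\wedge P)_W\to(\bar P\wedge\bar P)_W$. Since taking coinvariants is right exact, this map is surjective, and its kernel is the image of $P\wedge(P\cap B)$.

For normal subgroups $B_1,B_2$, comparing orders gives $P\cap B_1B_2=(P\cap B_1)(P\cap B_2)$. Thus every $\pi_B$ is surjective, and
\[
\Ker(\pi_{B_1\cdots B_n})=\Ker(\pi_{B_1})+\dots+\Ker(\pi_{B_n}).
\]
Take $B_i=Q_0Q_i/Q_0$. By Hopf's formula these two statements become (a) and (b), since $Q_0\cap[F,Q_0Q_i]=[F,Q_0](Q_0\cap[F,Q_i])$. For (c), apply (a) with $Q$ the preimage of $B$ and project to $A$.
\end{proof}

\begin{proposition}\label{first}
Under the hypotheses of Theorem \ref{split}, the map $j$ restricts to an isomorphism $\Sha_1(\bL/K)\to\Sha(E/K)$.
\end{proposition}

\begin{proof}
The $F_i$ are normal, and $F_E=F_0\cdots F_n$ is the preimage of $\Gal(L/E)$. Applied to the family $(E)$, Lemma \ref{pres}(a),(c) gives Tate's formula in the form
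\begin{equation}\label{ShaE}
\Sha(E/K)\simeq\frac{F_E\cap F'}{[F,F_E]\prod_v\big(F_E\cap(F^v)'\big)}.
\end{equation}
The group $\Sha_1(\bL/K)$ consists of the classes of the $\{x\}_0$ with $x\in F_0\cap F'$, and $j$ sends such a class to the class of $x$ in \eqref{ShaE}. Surjectivity is therefore Lemma \ref{sylow}(a).

Suppose that $x\in F_0\cap F'$ lies in the denominator of \eqref{ShaE}. The group $A^v$ also has abelian Sylow subgroups. Applying Lemma \ref{sylow}(a) to the normal subgroups $F^v\cap F_0$ and $F^v\cap F_E$ of the free group $F^v$, we get
\[
F_E\cap(F^v)'\subset\big(F_0\cap(F^v)'\big)[F,F_E].
\]
Hence $x=y\prod_vx_v$, a finite product with $x_v\in F_0\cap(F^v)'$ and $y\in F_0\cap[F,F_E]$. By definition $\{x_v\}_0\in\cU^v$. By Lemma \ref{sylow}(b), $y=\prod_iy_i$ with $y_i\in F_0\cap[F,F_i]$. Lemma \ref{pres}(c) shows that $\{y_i\}_0\equiv\{y_i\}_i$ modulo $\cU$. It also shows that $\{[t,z]\}_i\in\cU$ for $t\in F$ and $z\in F_i$, so that $\{y_i\}_i\in\cU$. Therefore $\{x\}_0\in\cU$.
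\end{proof}

\section{The Second Obstruction}

For cyclic $L_0$, an explicit obstruction map was constructed in \cite{BLP}, and a cohomological description of the dual of $\Sha_2(\bL/K)$ is given in \cite[Theorem 1.1]{LOY}. We need the following description by Artin symbols.

\begin{proposition}\label{second}
Under the hypotheses of Theorem \ref{split}, the rule
\[
y_0\cdots y_n\mapsto(\rho(y_1),\dots,\rho(y_n))
\]
defines a surjective homomorphism $\delta\colon\Sha(\bL/K)\to\cD(\bL/K)$ with kernel $\Sha_1(\bL/K)$. In particular, $\Sha_2(\bL/K)\simeq\cD(\bL/K)$.
\end{proposition}

The proof relies on the next lemma.

\begin{lemma}\label{norms}
Under the same hypotheses, $N(J_{L_i})\cap\Ker(\rho)\subset N(L_i^\times)N(J_{L_0})$.
\end{lemma}

\begin{proof}
Let $\rho_i\colon J_{L_i}\to A_i^{ab}$ be the Artin map of $L_0L_i/L_i$, and let $u\in J_{L_i}$ satisfy $\rho(N(u))=1$. Then $\rho_i(u)$ has trivial image in $A^{ab}$. By Lemma \ref{sylow}(c), it is a product of classes of commutators $[a,b]$ with $a\in A$ and $b\in A_i$. Each such class equals $\rho_i(\sigma(z)/z)$, where $\sigma\in G$ extends $a$ and $\rho_i(z)$ is the class of $b$. Moreover $N(\sigma(z)/z)=1$. So, without changing $N(u)$, we may assume that $u$ lies in $\Ker(\rho_i)=L_i^\times N_{L_0L_i/L_i}(J_{L_0L_i})$. Taking the norm to $K$ finishes the proof.
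\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
Let $M^{(v)}$ be the maximal abelian subextension of $L_{0,v}/K_v$, and let $\rho_v\colon K_v^\times\to\Gal(M^{(v)}/K_v)$ be the local Artin map. Norm limitation and the functoriality of the Artin map \cite[Chapters VI, VII]{CF} give
\begin{align*}
\Ker(\rho)&=K^\times N(J_{L_0}),&\rho(N(J_{L_i}))&=\Gal(M/M\cap L_i),\\
\Ker(\rho_v)&=N(L_{0,v}^\times),&\rho_v(N(L_{i,v}^\times))&=\Gal(M^{(v)}/M^{(v)}\cap L_{i,v}).
\end{align*}
Since $L_i/K$ is Galois, $N(J_{L_i})$ consists of the ideles whose component at each $v$ lies in $N(L_{i,v}^\times)$.

Let $Y$ be the group of tuples $(y_0,\dots,y_n)\in\prod_iN(J_{L_i})$ with product in $K^\times$, and let $Y^1$ be the subgroup of tuples with product $1$. Then $Y/Y^1$ is the numerator of $\Sha(\bL/K)$. By the first line above,
\[
r\colon Y\to\cR(\bL/K),\qquad r(y_0,\dots,y_n)=(\rho(y_1),\dots,\rho(y_n)),
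\]
is well defined and surjective. By the second line, the $v$-component of a tuple in $Y^1$ gives an element of $\cR(\bL_v/K_v)$, and every element of that group comes from a tuple in $Y^1$ supported at $v$. As $\rho$ is the product of the restrictions of the $\rho_v$ to $M$, the group $r(Y^1)$ is the image of $\bigoplus_v\cR(\bL_v/K_v)$.

Thus $r$ induces a surjection $Y/Y^1\to\cD(\bL/K)$. Its kernel consists of those $c\in K^\times$ that have a factorization $c=y_0\cdots y_n$ with $y_i\in N(J_{L_i})\cap\Ker(\rho)$. By Lemma \ref{norms}, this kernel is contained in
\[
\big(K^\times\cap N(J_{L_0})\big)N(L_1^\times)\cdots N(L_n^\times).
\]
The reverse inclusion holds because $\rho(K^\times)=1$. The displayed group is the preimage of $\Sha_1(\bL/K)$ in $Y/Y^1$, as required.
\end{proof}

\section{Proofs of the Theorems}

We begin with a formula that needs no assumption on the group $A$. Let $L_0/K$ be Galois, and let $L_1,\dots,L_n$ be arbitrary. For $w\in W_{v,i}$, write $i(w)=i$ and let $A^w\le A^v$ be the image of $F^w$ in $A$. Then $g_wA^wg_w^{-1}\le A_i$ is a decomposition group of $w$ in $L_0L_i/L_i$, so the notation agrees with \S1 when $A$ is abelian.

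Choose a Schur cover of $A$, that is, a central extension
\[
1\to Z\to\tA\to A\to1
\]
with $Z\le\tA'$ and $Z\simeq H_2(A,\bZ)$ (see \cite{Kar}). The group $A$ acts on $\tA$ by conjugation. Write $\widetilde B$ for the preimage of $B\le A$, so that $\tA_0=Z$. Put
\[
\cP=\Big(\bigoplus_{i=0}^n\tA_i^{ab}\Big)\Big/\big\langle\{z\}_0-\{z\}_i : z\in Z,\ 1\le i\le n\big\rangle,\qquad
\cK=\Ker(\cP\to\tA^{ab}).
\]
Let $\cK^v\le\cK$ consist of the elements
\begin{equation}\label{Kv}
\{z\}_0+\sum_{w\in W_v}\{{}^{g_w}y_w\}_{i(w)}\quad\text{with}\quad z\in Z,\quad y_w\in\tA^w,\quad z\prod_wy_w\in(\tA^v)'.
\end{equation}

\begin{proposition}\label{general}
If $L_0/K$ is Galois, then $\Sha(\bL/K)\simeq\cK/\sum_v\cK^v$.
\end{proposition}

When $L_0$ contains all the other fields, this is essentially the formula of Drakokhrust \cite{Dr} and Macedo \cite{Mac}. The point here is that a cover of the Galois group of any one Galois member suffices.

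\begin{proof}
Lift $F\to A$ to a homomorphism $\pi\colon F\to\tA$. Then $\pi^{-1}(Z)=F_0$. If $H\le F$ has image $B$ in $A$, then $\widetilde B=\pi(H)Z$ and $\widetilde B'=\pi(H')$. In particular $F'/[F,F_0]\to\tA'$ is surjective. By Hopf's formula both groups have order $|Z|\,|A'|$, so
\begin{equation}\label{kerpi}
F'\cap\Ker(\pi)=[F,F_0].
\end{equation}
The map $\pi$ induces $\psi\colon\cC\to\cK$. By Lemma \ref{pres}(a), it is enough to prove the following three assertions.

\textit{The map $\psi$ is surjective.} An element of $\cK$ can be written as $\{z\}_0+\sum_{i\ge1}\{\pi(x_i)\}_i$ with $z\in Z$ and $x_i\in F_i$, and then $z\,\pi(x_1\cdots x_n)=\pi(c)$ for some $c\in F'$. The element $x_0=c(x_1\cdots x_n)^{-1}$ satisfies $\pi(x_0)=z$. So $x_0\in F_0$, and $\sum_{i\ge0}\{x_i\}_i\in\cC$ is a preimage.

\textit{We have $\psi(\cU^v)=\cK^v$.} Write an element of $\cU^v$ as in Lemma \ref{pres}(b). The $x_w$ attached to places of $L_0$ map into $Z$, so the image has the form \eqref{Kv}. Conversely, in \eqref{Kv} we may move central factors into $z$ and assume that $y_w=\pi(x_w)$ with $x_w\in F^w$. Then $z\,\pi(\prod_wx_w)=\pi(c)$ with $c\in(F^v)'$. The element $x_0=c(\prod_wx_w)^{-1}$ lies in $F^v\cap F_0$, and $\{x_0\}_0+\sum_w\{{}^{t_w}x_w\}_{i(w)}\in\cU^v$ is a preimage.

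\textit{We have $\Ker(\psi)\subset\cU$.} Let $\xi=\sum_i\{x_i\}_i\in\Ker(\psi)$. Since $\cP$ maps to each $A_i^{ab}$, the image of $x_i$ in $A_i^{ab}$ is trivial. After changing $x_i$ by an element of $F_i'$, we may assume that $x_i\in F_i\cap F_0$. Put $x=x_0\cdots x_n\in F_0\cap F'$. Then $\xi\equiv\{x\}_0$ modulo $\cU$ by Lemma \ref{pres}(c), and $\{\pi(x)\}_0=\psi(\xi)=0$ in $\cP$.

By the definition of $\cP$, this means that $\pi(x)=z_1\cdots z_n$ with $z_i\in Z\cap\tA_i'$. Write $z_i=\pi(c_i)$ with $c_i\in F_i'$; then $c_i\in F_0$. By \eqref{kerpi}, $x\in[F,F_0]\,c_1\cdots c_n$. Using Lemma \ref{pres}(c) again, we obtain
\[
\{x\}_0\equiv\sum_i\{c_i\}_0\equiv\sum_i\{c_i\}_i=0\pmod{\cU}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $a,b\in R$, put $\beta(a,b)=\sum_{i<j}a_i\wedge b_j\in V$. This pairing is bilinear. It is also symmetric, because in $V$ we have
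\[
\beta(a,b)-\beta(b,a)=\sum_{i\ne j}a_i\wedge b_j=\Big(\sum_ia_i\Big)\wedge\Big(\sum_jb_j\Big)-\sum_ia_i\wedge b_i=0.
\]
Hence $\cE$ is an abelian group. Since $\beta$ vanishes on tuples with entries in $A^v$, the map $\lambda_v$ is a homomorphism.

Write $\bar y$ for the image in $A$ of $y\in\tA$. As $A$ is abelian, $\tA'=Z$. The map $A\wedge A\to Z$ given by $\bar x\wedge\bar y\mapsto[x,y]$ is a surjection between groups of the same order, and we use it to identify them. Let $\Phi$ be the group of tuples $(y_0,\dots,y_n)\in\prod_i\tA_i$ with $y_0\cdots y_n\in Z$, and define
\[
\theta\colon\Phi\to\cE,\qquad\theta(y_0,\dots,y_n)=\big(y_0\cdots y_n,\ (\bar y_1,\dots,\bar y_n)\big).
\]
Commutators in $\tA$ are central, so
\[
(x_0y_0)\cdots(x_ny_n)=(x_0\cdots x_n)(y_0\cdots y_n)\prod_{i<j}[y_i,x_j].
\]
Together with the symmetry of $\beta$, this shows that $\theta$ is a homomorphism. It is surjective, since $y_0\in Z$ can be chosen freely.

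The natural map $\Phi\to\cK$ is surjective. Its kernel is generated by $\prod_i\tA_i'$ and by the tuples in $Z^{n+1}$ with product $1$. As $\tA_i'=A_i\wedge A_i$, these are killed by $\theta$. So $\theta$ induces a surjection $\bar\theta\colon\cK\to\cE$.

An element of $\Ker(\bar\theta)$ is represented by a tuple in $Z^{n+1}$. It therefore equals $\{z\}_0$, where $z$ is a product of elements of the groups $\tA_i'$ and $(\tA^v)'$. Factors of the first kind contribute $0$ in $\cP$, and factors of the second kind contribute elements of $\cK^v$. Thus $\Ker(\bar\theta)\subset\sum_v\cK^v$.

Finally, consider the element \eqref{Kv}, with $W_v$ ordered so that $i(w)$ is nondecreasing. We have
\[
z\prod_w{}^{g_w}y_w=\Big(z\prod_wy_w\Big)\prod_w\big({}^{g_w}y_w\,y_w^{-1}\big).
\]
The first factor lies in $A^v\wedge A^v$, and the second is $\sum_wg_w\wedge\bar y_w$. So $\bar\theta$ sends \eqref{Kv} to $\lambda_v((\bar y_w)_w)$. Every element of $R^v$ occurs in this way: lift it to $(y_w)_w$ and take $z=(\prod_wy_w)^{-1}$. Hence $\bar\theta(\cK^v)=\lambda_v(R^v)$, and the theorem follows from Proposition \ref{general}.
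\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By Proposition \ref{second}, $\delta$ is surjective with kernel $\Sha_1(\bL/K)$. By Proposition \ref{first}, $j$ maps this kernel isomorphically onto $\Sha(E/K)$. Hence $(j,\delta)$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
Call a tuple in $\Rel(G)$ \textit{elementary} if it has at most two nonzero entries. These entries are $h$ and $-h$ for some $h$, so by Chebotarev's theorem the tuple lies in some $\Rel(G^v)$.

Restricting the entries with $i\ge1$ to $L_0$ gives a surjection $\Rel(G)\to\cR(\bL/K)$. It carries $\Rel(G^v)$ onto the image of $\cR(\bL_v/K_v)$. Its kernel consists of the tuples with all entries in $G_0$, and these are sums of elementary tuples. Thus $\cD(\bL/K)\simeq\Rel(G)/\sum_v\Rel(G^v)$, and Theorem \ref{split} applies.
\end{proof}

For Theorem \ref{sharp} we need to prescribe decomposition groups. The argument is a standard one.

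\begin{lemma}\label{realize}
Let $D$ be a $p$-subgroup of a finite group $G$. There is a Galois extension $L/K$ of number fields with group $G$ in which $D$ is a decomposition group and every noncyclic decomposition group is conjugate to $D$.
\end{lemma}

\begin{proof}
We use twice the following two facts. By weak approximation and Krasner's lemma, a monic polynomial of degree $m$ over a number field can be chosen to define prescribed \'etale algebras of degree $m$ at finitely many places. Also, no proper subgroup of a finite group meets every conjugacy class.

The wild inertia group of $\bQ_p$ is a free pro-$p$ group of infinite rank \cite{Iw}. So $D$ is a Galois group over the maximal tame extension of $\bQ_p$, and hence $D=\Gal(k'/k)$ for some finite extension $k/\bQ_p$. Choose a number field $K_0$ having $k$ as a completion, and put $m=|G|$. Take a polynomial of degree $m$ over $K_0$ that defines $(k')^{[G:D]}$ over $k$ and has Frobenius elements of every cycle type at auxiliary places. Its splitting field $L'$ has group $S_m$. We can label the roots by the elements of $G$ so that a decomposition group at the chosen place acts as $D$ by left translations. Let $K_1$ be the fixed field of the group of all left translations. Then $\Gal(L'/K_1)=G$, and $D$ is a decomposition group at a place $v_1$ of $K_1$.

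Let $\Sigma$ be the finite set of places $v\ne v_1$ of $K_1$ with noncyclic decomposition group. Let $\Sigma'$ be a finite set of unramified places whose Frobenius classes exhaust $G$. Take a polynomial of degree $m$ over $K_1$ that splits completely at $v_1$ and at each place of $\Sigma'$, and defines $L'\otimes_{K_1}K_{1,v}$ at each $v\in\Sigma$. Let $K$ be generated over $K_1$ by one of its roots, and put $L=L'K$. The places of $\Sigma'$ force $\Gal(L/K)=G$. The decomposition groups are the conjugates of $D$ above $v_1$, are trivial above $\Sigma$, and are cyclic elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $G=\{(a,b)\in A\times A: ab^{-1}\in A'\}$, let $D$ be the diagonal, and choose $L/K$ as in Lemma \ref{realize}. Let $L_0$ and $L_1$ be the fixed fields of $G_0=1\times A'$ and $G_1=A'\times1$. Both are Galois over $K$ with group $A$. The group $D$ maps onto $\Gal(E/K)=G/G_0G_1$. So $\Sha(E/K)$ is trivial, by \eqref{TN} applied to $E/K$ with splitting field $E$.

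Define $\chi\colon\cC\to A'/[A,A']$ by sending $\{x_0\}_0+\{x_1\}_1$ to the class of the image of $x_1$ in $A=F/F_0$. The group $F_1$ maps onto $A'$, so $F_1\le F_0F'$. Hence every $x_1\in F_1$ occurs in an element of $\cC$, and $\chi$ is surjective.

Consider a sum \eqref{Uv}. For $i=0,1$, let $h_i\in G^v\cap G_i$ be the image of the product of the $x_k$ with $i_k=i$. Since $A$ acts trivially on $A'/[A,A']$, the value of $\chi$ on this sum is the class of the image of $h_1$. If $G^v$ is conjugate to $D$, then $G^v\cap G_1=1$. If $G^v$ is cyclic, then $h_0h_1=1$, so $h_1\in G_0\cap G_1=1$. In both cases $h_1=1$.

Therefore $\chi$ kills $\cU$, and $\Sha(L_0,L_1/K)$ maps onto $A'/[A,A']$. This group is nontrivial because $A$ is nilpotent and nonabelian.
\end{proof}

\section{Examples and Discussion}

\noindent\textbf{Example 1.} Let $L_0$ be abelian, let $L_1,L_2$ be Galois, and put $E_i=L_0\cap L_i$. Then $\cR(\bL/K)\simeq A_1\cap A_2=\Gal(L_0/E_1E_2)$, and likewise over each $K_v$. Theorem \ref{split} becomes
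\[
\Sha(L_0,L_1,L_2/K)\simeq\Sha(E/K)\times\Gal(E^*/E_1E_2),
\]
where
\[
E^*=\{x\in L_0 : x\in(L_{0,v}\cap L_{1,v})(L_{0,v}\cap L_{2,v})\text{ for all }v\}.
\]

Every finite abelian group $B$ occurs as the second factor over $\bQ$. Let $m$ be the exponent of $B$. By Chebotarev's theorem we can successively choose primes $p_1,\dots,p_r\equiv1\pmod m$, each an $m$th power modulo the others. The compositum of the degree $m$ subfields of the $\bQ(\zeta_{p_k})$ has group $(\bZ/m)^r$ and cyclic decomposition groups. For large $r$ it has a subfield with group $B\times B$. Let $G_0,G_1,G_2$ be the two factors and the diagonal of $B\times B$, and let $L_0,L_1,L_2$ be their fixed fields. These are pairwise linearly disjoint. The subgroups $G^v\cap G_1$ and $G^v\cap G_2$ of the cyclic group $G^v$ meet trivially, so they have coprime orders, and their images in $A$ also meet trivially. Hence every $\cR(\bL_v/\bQ_v)$ vanishes, and $\Sha(\bL/\bQ)\simeq B$.

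\medskip
\noindent\textbf{Example 2.} In the setting of Corollary \ref{abelian}, suppose that
\[
G_k\cap(G_0+\dots+G_{k-1})=\sum_{i<k}(G_k\cap G_i)\qquad(2\le k\le n).
\]
The last nonzero entry of a tuple in $\Rel(G)$ can then be removed by subtracting elementary tuples. By induction these generate $\Rel(G)$, so $\Sha(\bL/K)\simeq\Sha(E/K)$.

The condition holds whenever the $L_i$ generate a distributive lattice of fields. Cyclotomic fields over $\bQ$ form such a lattice. Thus, for any $m_0,\dots,m_n$ with greatest common divisor $d$,
\[
\Sha(\bQ(\zeta_{m_0}),\dots,\bQ(\zeta_{m_n})/\bQ)\simeq\Sha(\bQ(\zeta_d)/\bQ).
\]

\medskip
\noindent\textbf{Example 3.} If $L_0$ is abelian and the other fields are Galois, Theorem \ref{split} shows that $\Sha(\bL/K)$ is killed by the exponent of $A$. This fails without the Galois assumption. Let $K=\bQ$ and $L_0=\bQ(\sqrt{13},\sqrt{17})$. Put $(d_1,d_2,d_3)=(13,17,221)$, $E_i=\bQ(\sqrt{d_i})$ and $L_i=E_i(\sqrt{\alpha_i})$, where
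\[
\alpha_1=15+4\sqrt{13},\qquad\alpha_2=-5(9+2\sqrt{17}),\qquad\alpha_3=39+\sqrt{221}.
\]
We claim that $\Sha(L_0,L_1,L_2,L_3/\bQ)\simeq\bZ/4$.

The norms of the $\alpha_i$ are $m_1=17$, $m_2=5^2\cdot13$ and $m_3=10^2\cdot13$, so $L_0=E_i(\sqrt{m_i})$. Hence $L_i$ is a non-Galois quartic field with $L_0\cap L_i=E_i$. The groups $A_i=\langle e_i\rangle$ are the three subgroups of order $2$ of $A$. All the $A^v$ are cyclic, so $V=A\wedge A$ has order $2$. The group $R$ also has order $2$, with generator $e=(e_1,e_2,e_3)$. In $\cE$ we have
\[
2(0,e)=(e_1\wedge e_2+e_1\wedge e_3+e_2\wedge e_3,\ 0)\ne0,
\]
so $\cE\simeq\bZ/4$.

It remains to show that every $\lambda_v$ is zero. We may assume that $A^v=A_i$ for some $i\ge 1$. Then $d_i$ is a square in $\bQ_v$ and $m_i$ is not; in particular $v$ is finite. We first check that one of the two images of $\alpha_i$ in $\bQ_v$ is a square. Their product is the nonsquare $m_i$, so this is clear when $v$ is odd and both have even valuation. That covers all $v\nmid2m_i$, and also $(i,v)=(3,5)$, where the valuations are $0$ and $2$. Three cases remain:
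\begin{itemize}
\item for $(i,v)=(1,17)$, the root $\sqrt{13}\equiv8$ gives $\alpha_1\equiv8^2\pmod{17}$;
\item for $(i,v)=(2,13)$, the root $\sqrt{17}\equiv-2$ gives $\alpha_2\equiv1\pmod{13}$;
\item for $(i,v)=(2,2)$, the root $\sqrt{17}\equiv1\pmod4$ gives $\alpha_2\equiv1\pmod8$.
\end{itemize}
So $\alpha_i$ is a square at one place $u$ of $E_i$ above $v$. Above the other place, the completion of $L_i$ is $\bQ_v(\sqrt{m_i})=L_{0,v}$, and there $A^w=0$. For $w\in W_{v,k}$ with $k\ne i$ we also have $A^w\le A_i\cap A_k=0$. Thus every $w$ with $A^w\ne0$ is a place of $L_i$ above $u$, and the corresponding $g_w$ agree modulo $A_i$. It follows that $\lambda_v=0$, and Theorem \ref{main} proves the claim.

\medskip
\noindent\textbf{Remark.} The contribution of $v$ to our formulas depends only on the conjugacy class of $G^v$. They can therefore be evaluated from the cyclic subgroups of $G$ and the finitely many ramified places.

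Theorem \ref{main} also has a counterpart for weak approximation on the torus $T$ of \S2. Let $v$ run only over the places unramified in $L$. The cokernel in \eqref{TN} is then the dual of $\Sha^2_\omega(K,\widehat T)$, and the defect of weak approximation is the kernel of its projection onto $\Sha(\bL/K)$ (see \cite[\S1]{DW}). After \eqref{TN}, the proof of Theorem \ref{main} uses only that every element of $G$ is conjugate into some $G^v$. Hence the same formula, with $v$ restricted in this way both in $V$ and in $\sum_v\lambda_v(R^v)$, computes the dual of $\Sha^2_\omega(K,\widehat T)$.

\end{document}
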